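\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\lec}{\lesssim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Pathwise power variations in Sobolev spaces for parabolic stochastic PDEs under sharp integrability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chong and Dalang proved laws of large numbers for the power variations, in the Sobolev spaces $H_r$, of the fractional stochastic heat equation on a regular domain $D\subseteq\R^d$, sampled on equidistant time grids. We prove these laws for every $r<\ga-d/2$, on every open set of finite measure, along arbitrary deterministic partitions, and with no continuity assumption on the noise coefficient $\si$. All that remains is an integrability condition in time, which is optimal. For $r\ge-d/2$ we show that the convergence holds almost surely and \emph{uniformly over all partitions} of small mesh. This requires $\si^2\in L\log\log L$ in space, and it fails if the iterated logarithm is replaced by any smaller weight. It also fails for $r<-d/2$. For $r>-d/2$, the paths consequently have finite strong $p$-variation at the critical exponent itself.
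\end{abstract}

\section{Introduction}

Fix $T,\ga\in(0,\infty)$ and a nonempty open set $D\subseteq\R^d$ of finite Lebesgue measure. Our subject is the equation
\begin{equation}\label{SHE}
\partial_tu=-(-\Delta)^\ga u+\si(t,x)\dot W(t,x)\quad\text{on }[0,T]\times D,\qquad u(0,\cdot)=0,
\end{equation}
where $\Delta$ is the Dirichlet Laplacian, $\dot W$ is space-time white noise, and $\si$ is a predictable random field, for example a function of $u$. We regard $u$ as a path in the Sobolev space $H_r$, $r<\ga-\frac d2$. For a partition $\cP$ of $[0,T]$ into intervals $I=[s,t]$, put $\Delta_Iu=u(t)-u(s)$. We ask how the sums
\[
\sum_{I\in\cP}|I|\Bigl(\frac{\|\Delta_Iu\|_{H_r}}{\tau(|I|)}\Bigr)^p
\]
behave as the mesh $|\cP|$ tends to zero, where $\tau(h)$ is the typical size of an increment over time $h$.

Chong and Dalang \cite{CD} found the limit in $L^q(\Omega)$ along equidistant partitions, and discovered a phase transition at $r=-\frac d2$. They assume that $D$ is bounded with the cone property, and for $r\ge-\frac d2$ also connected with piecewise smooth boundary. Their $\si$ is continuous in probability and has uniformly bounded moments of all orders. We remove the geometric and continuity assumptions, replace the moment assumption by a sharp pathwise one, and strengthen the mode of convergence. Here is what we obtain for the heat equation on an interval.

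\begin{theoremA}
Let $D=(0,\pi)$, $\ga=1$, $|r|<\frac12$ and $p=4/(1-2r)$, and let $\si$ be predictable and bounded. Almost surely, $u$ is H\"older continuous of order $1/p$ in $H_r$, and
\[
\lim_{\delta\to0}\ \sup_{|\cP|\le\delta}\ \Biggl|\sum_{I\in\cP}\|\Delta_Iu\|_{H_r}^p-\Bigl(\frac{\Gamma(r+\frac12)}{\pi(1-2r)}\Bigr)^{p/2}\int_0^T\|\si(s,\cdot)\|_{L^2}^p\,\dd s\Biggr|=0 .
\]
\end{theoremA}

The partition may be chosen after seeing the whole path. For Brownian motion and $p=2$ the corresponding supremum is infinite \cite{Tay}, and the same is true for $u$ when $r<-\frac d2$. So the transition at $r=-\frac d2$ has a pathwise meaning: it is where the variation stops depending on the choice of partitions.

One would like such a theorem for every $\si$ for which the limit is finite. We show that this is false for two separate reasons, and we locate both thresholds. In time, $\|\si(s,\cdot)\|_{L^2}$ must lie in the Lorentz space $L^{p,2}$ rather than $L^p$, even for equidistant partitions. In space, $L^2$ is enough for deterministic partitions, but uniformity over all partitions needs $L^2\log\log L$.

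Variations of the stochastic heat equation at a fixed point of space are studied in \cite{PT,Sw}, among others, and the semimartingale theory is presented in \cite{JP}. Benth, Schroers and Veraart \cite{BSV} prove a law of large numbers for semigroup-adjusted realised covariations in Hilbert spaces. Sharp spatial regularity under $L^q$ assumptions on the noise coefficient is the subject of \cite{AGV}. We know of no earlier result on \eqref{SHE} that is uniform over partitions.

Several of our ideas have precedents. Moduli of continuity of $\ell^2$-valued Gaussian processes, including Ornstein--Uhlenbeck processes, were obtained in \cite{CCS,CS} by exploiting the gap between weak and strong variances. We claim no novelty for the H\"older bound when $\si$ is constant. We use the same gap for martingales, and it replaces the eigenfunction restriction estimates that require a smooth boundary in \cite{CD}. The separation of typical from exceptional intervals, and the covering argument in our counterexample, are modelled on Taylor's work on Brownian variation \cite{Tay}. The Lorentz condition has a deterministic counterpart in the theory of Sobolev functions at the critical exponent \cite{KKM,KK}.

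We write $A\lec B$ if $A\le CB$ for a deterministic constant $C$ that does not depend on the partition, interval, point or frequency under consideration. We write $A\asymp B$ if $A\lec B\lec A$.

\section{Definitions and results}

Let $0<\la_1\le\la_2\le\cdots$ be the eigenvalues of $-\Delta$, with real orthonormal eigenfunctions $\phi_k$. The space $H_r$ consists of the series $\sum_kc_k\phi_k$ with finite squared norm $\sum_k\la_k^rc_k^2$. We work on a filtered probability space satisfying the usual conditions, and $W$ is a white noise for its filtration. Put
\[
w(s)=\int_D\si^2(s,y)\,\dd y,\qquad \tilde w(s)=\int_D\si^2(s,y)\,\ell(|\si(s,y)|)\,\dd y,\qquad \ell(x)=\log\log(x+\ee^\ee).
\]
We always assume $\int_0^Tw<\infty$ a.s. As in \cite{CD}, the solution of \eqref{SHE} is
\[
u(t)=\sum_ka_k(t)\phi_k,\qquad a_k(t)=\int_0^t\!\!\int_D\ee^{-\la_k^\ga(t-s)}\phi_k(y)\si(s,y)\,W(\dd s,\dd y),
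\]
where each $a_k$ is taken continuous. Fix $r<\ga-\frac d2$ and set
\[
b=\frac{r+d/2}{\ga}<1,\qquad p_*=\frac2{1-(b\vee0)},\qquad
\Theta(h)=\begin{cases}1,&b<0,\\ 1\vee\log(1/h),&b=0,\\ h^{-b},&b>0,\end{cases}\qquad \tau(h)=\sqrt{h\Theta(h)} .
\]
For $v\ge0$ on $[0,T]$ with decreasing rearrangement $v^*$, and $p\ge p_*$, let
\[
\|v\|_{[p]}=\|v\|_{L^{p/2}(0,T)}+\int_0^T\Theta(s)v^*(s)\,\dd s .
\]
If $p>p_*$ or $b<0$, this is equivalent to the $L^{p/2}$ norm, by H\"older's inequality. For $p=p_*$ it defines the Lorentz space $L^{p_*/2,1}$ if $b>0$, and $L\log L$ if $b=0$.

Partitions have mesh at most $1$ unless stated otherwise. For $F\colon H_r\to\R$ and $f\colon[0,\infty)\to\R$, define
\[
V_F^\cP(t)=\sum_{I\in\cP,\,I\subseteq[0,t]}|I|\,F\Bigl(\frac{\Delta_Iu}{\tau(|I|)}\Bigr),\qquad
V_f^\cP(t)=\sum_{I\in\cP,\,I\subseteq[0,t]}|I|\,f\Bigl(\frac{\|\Delta_Iu\|_{H_r}}{\tau(|I|)}\Bigr).
\]
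For equidistant partitions, these are the functionals of \cite{CD}.

Suppose first that $r<-\frac d2$, and let $\xi$ be a white noise on $D$. For $\varsigma\in L^2(D)$, the Gaussian vector $\varsigma\xi=\sum_k\xi(\varsigma\phi_k)\phi_k$ satisfies $\E\|\varsigma\xi\|_{H_r}^p\lec\|\varsigma\|_{L^2}^p$, by \eqref{block} below. Put $\mu_{r,F}(\varsigma^2)=\E F(\varsigma\xi)$.

\begin{theorem}\label{T1}
Let $r<-\frac d2$ and $p\ge2$, and assume $\int_0^Tw^{p/2}<\infty$ a.s. Let $F$ be continuous with $|F(x)|\lec1+\|x\|_{H_r}^p$. Along any deterministic partitions with $|\cP_n|\to0$,
\[
\sup_{t\le T}\Bigl|V_F^{\cP_n}(t)-\int_0^t\mu_{r,F}(\si^2(s,\cdot))\,\dd s\Bigr|\to0\quad\text{in probability.}
\]
\end{theorem}

For $r\ge-\frac d2$, put
\[
\kappa_r=\frac1{\ga(4\pi)^{d/2}\Gamma(\frac d2)}\times\begin{cases}\Gamma(b)/(1-b),&b>0,\\1,&b=0,\end{cases}
\qquad V_f(t)=\int_0^tf\bigl(\sqrt{\kappa_rw(s)}\bigr)\,\dd s .
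\]
In the notation of \cite{CD}, $\kappa_r=K_r/|D|$. The following is our main result.

\begin{theorem}\label{T2}
Let $-\frac d2\le r<\ga-\frac d2$ and $p\ge p_*$. Let $f$ denote a continuous function with $|f(x)|\lec1+x^p$.
\begin{enumerate}
\item[(i)] If $\|w\|_{[p]}<\infty$ a.s., then $\sup_{t\le T}|V_f^{\cP_n}(t)-V_f(t)|\to0$ in probability along any deterministic partitions with $|\cP_n|\to0$.
\item[(ii)] If $\|\tilde w\|_{[p]}<\infty$ a.s., then almost surely $u$ is continuous in $H_r$ and, for all such $f$,
\begin{equation}\label{main}
\lim_{\delta\to0}\ \sup_{|\cP|\le\delta}\ \sup_{t\le T}\,\bigl|V_f^\cP(t)-V_f(t)\bigr|=0 .
\end{equation}
If $\E\|\tilde w\|_{[p]}^{p/2}<\infty$, the limit \eqref{main} also holds in $L^1(\Omega)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R1}
The hypothesis of (ii) holds whenever $\int_0^T\int_D|\si|^q<\infty$ a.s.\ for some $q>p$. Under the moment assumption of \cite{CD}, we have $\E\|\tilde w\|_{[p]}^{p/2}<\infty$ for all $p$. Lemmas \ref{Lmom} and \ref{Lmax}, applied with large $p$, then show that the convergence in Theorem \ref{T1} and in \eqref{main} holds in every $L^q(\Omega)$, $q<\infty$. Our theorems therefore contain Theorems 2.4 and 2.8 of \cite{CD}.
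\end{remark}

\begin{corollary}\label{C1}
Let $-\frac d2\le r<\ga-\frac d2$.
\begin{enumerate}
\item[(i)] Assume $\|\tilde w\|_{[p_*]}<\infty$ a.s. If $b>0$, then almost surely the supremum of $\sum_{I\in\cP}\|\Delta_Iu\|_{H_r}^{p_*}$ over all partitions, of any mesh, is finite, and
\[
\lim_{|\cP|\to0}\sum_{I\in\cP}\|\Delta_Iu\|_{H_r}^{p_*}=\int_0^T(\kappa_rw)^{p_*/2}.
\]
If $b=0$, then almost surely $\lim_{|\cP|\to0}\sum_{I\in\cP}\|\Delta_Iu\|_{H_r}^2/\log(1/|I|)=\kappa_r\int_0^Tw$.
\item[(ii)] If $\operatorname{ess\,sup}_s\|\si(s,\cdot)\|_{L^q}<\infty$ a.s.\ for some $q>2$, then $\sup_{|I|\le1}\|\Delta_Iu\|_{H_r}/\tau(|I|)<\infty$ a.s. On the event $\{\int_0^Tw>0\}$, the modulus $\tau$ cannot be replaced by $o(\tau)$.
\end{enumerate}
\end{corollary}

For $b>0$, part (ii) gives the endpoint H\"older exponent $(1-b)/2$, which is left undecided in \cite[Corollary 2.11]{CD}. Theorem A is a special case of the corollary.

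\begin{remark}
Let $\ga>\frac d2$ and $\si=\si_0(u)$ with $\si_0$ Lipschitz, where $u$ is a random field solution with bounded moments of all orders, as in \cite[Proposition 2.1]{CD}. By Remark \ref{R1}, both theorems apply for every $p$. In particular, $u$ is continuous in $H_{r_0}$ for some $r_0>0$. By \eqref{block} and interpolation between $L^2$ and $L^\infty$, this space embeds in $L^q(D)$ for some $q>2$. Hence all of Corollary \ref{C1} applies to the nonlinear equation.
\end{remark}

The next theorem shows that the hypotheses are sharp, for every $D$ and $\ga$.

\begin{theorem}\label{T3}
\begin{enumerate}
\item[(i)] Let $r<\ga-\frac d2$ and $p\ge p_*$, and let $v\ge0$ be integrable with $\|v\|_{[p]}=\infty$. There is a deterministic $\si$, constant in space and with $w^*=v^*$, for which either the limit claimed for the $p$th power is infinite, or $u(T)\notin H_r$ a.s.
\item[(ii)] Let $-\frac d2\le r<\ga-\frac d2$. Let $\varphi\ge1$ be nondecreasing with $\liminf_{x\to\infty}\varphi(x)/\log\log x=0$. There is a deterministic $\si$ with $\sup_s\int_D\si^2\varphi(|\si|)\,\dd y\le1$ such that, almost surely, for every $p>0$ and $f(x)=x^p$,
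\[
\sup_{|\cP|\le\delta}V_f^\cP(T)=\infty\quad\text{for all }\delta>0.
\]
\item[(iii)] If $r<-\frac d2$ and $\si\equiv1$, then almost surely $\sup_{|\cP|\le\delta}\sum_{I\in\cP}\|\Delta_Iu\|_{H_r}^2=\infty$ for all $\delta>0$.
\end{enumerate}
\end{theorem}

Thus the condition in Theorems \ref{T1} and \ref{T2}(i) is the weakest possible one that depends only on the distribution of $w$. The weight $\ell$ in Theorem \ref{T2}(ii) cannot be lowered, and that part does not extend below $r=-\frac d2$. We do not claim that the conditions are necessary for each individual $\si$.

Section 3 contains the proofs. The two spectral facts that they use are proved in the Appendix.

\section{Proofs}

We write $\|\cdot\|$ for the norm of $H_r$, $\|\cdot\|_q$ for the $L^q$ norm in time, and $P=p/2$. The fields $\si,w,\tilde w$ are extended by zero outside $[0,T]$. For $v=w$ or $\tilde w$ with $\|v\|_{[p]}<\infty$, the process $t\mapsto\|v\one_{[0,t]}\|_{[p]}$ is adapted and continuous. By stopping, we may therefore assume that $\|v\|_{[p]}$ is bounded by a constant when proving almost sure statements or convergence in probability. We call this \emph{localization}.

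For $j,m\ge0$, put
\[
\nu_j=2^j\la_1^\ga,\qquad B_j=\{k:\nu_j\le\la_k^\ga<\nu_{j+1}\},\qquad\beta_j=2^{jb},\qquad\theta_m=\sum_{j\le m}\beta_j,
\]
and let $\Pi_j$ be the projection onto the span of $(\phi_k)_{k\in B_j}$. Lemma \ref{A1} and the Cauchy--Schwarz inequality give
\begin{equation}\label{block}
\sup_{y\in D}\sum_{k\in B_j}\la_k^r\phi_k(y)^2\lec\beta_j,\qquad\|\psi\|_{L^\infty}^2\lec2^{jd/(2\ga)}\|\psi\|_{L^2}^2\quad(\psi\in\Pi_jL^2).
\end{equation}

For an interval $I=[s,t]$ of length at most $1$, we always write $h=t-s$ and define $m=m(I)$ by $2^{-m-1}<h\le2^{-m}$. Then $\tau(h)^2\asymp2^{-m}\theta_m$. Let
\begin{align*}
e_{k,I}(z)&=\ee^{-\la_k^\ga(t-z)}\one_{z\le t}-\ee^{-\la_k^\ga(s-z)}\one_{z\le s},\\
G_{j,I}(z)&=\ee^{-\nu_j(t-z)}\one_{s<z\le t}+(1\wedge2^jh)^2\ee^{-\nu_j(s-z)}\one_{z\le s}.
\end{align*}
Then
\begin{equation}\label{G}
e_{k,I}^2\lec G_{j,I}\quad(k\in B_j),\qquad\int_\R G_{j,I}\lec h\wedge2^{-j},\qquad\sum_{I\in\cP}G_{j,I}\lec1 .
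\end{equation}
The last bound follows by telescoping, since $(1\wedge2^jh)\ee^{-\nu_j(s-z)}\lec\ee^{-\nu_j(s-z)}-\ee^{-\nu_j(t-z)}$.

The increment $\Delta_Iu$ is the terminal value of a stochastic integral whose $k$th coordinate has integrand $e_{k,I}\phi_k\si$. Its total quadratic variation in $H_r$ is
\begin{equation}\label{Q}
Q_I=\sum_k\la_k^r\int_\R\int_De_{k,I}(z)^2\phi_k(y)^2\si^2(z,y)\,\dd y\,\dd z\lec\sum_j\beta_j\int_\R G_{j,I}\,w .
\end{equation}

For $v\ge0$ on $\R$, let $Mv$ be the Hardy--Littlewood maximal function, and put
\[
A_jv(x)=2^j\int_\R\ee^{-\nu_j|x-z|}v(z)\,\dd z .
\]
We use the following elementary properties without comment:
\begin{itemize}
\item $A_jv\lec Mv$ and $\|A_jv\|_q\lec\|v\|_q$;
\item $A_jv(x)\asymp A_jv(x')$ if $|x-x'|\le2^{-j}$;
\item $2^{-j}A_jv$ is nonincreasing in $j$.
\end{itemize}
For $b\ge0$ and a sequence $\mathbf v=(v_j)$ of nonnegative functions, define
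\[
S_I(\mathbf v)=\sum_{j\ge0}c_j(m)\bigl(A_jv_j(s)+A_jv_j(t)\bigr),\qquad c_j(m)=\begin{cases}2^{j-m},&j\le m,\\2^{m-j}\beta_j/\theta_m,&j>m.\end{cases}
\]
Note that $c_j(m)\le2^{-(1-b)|j-m|}$. We write $S_I(v)$ when all $v_j$ equal $v$.

The integral $\int G_{j,I}v$ is at most $2^{-j}(A_jv(s)+A_jv(t))$. For $j\le m$, it is also $\lec2^{-m}A_mv(s)+2^{j-2m}A_jv(s)$. Hence
\begin{equation}\label{GS}
\sum_j\beta_j\int_\R G_{j,I}\,v\lec\tau(h)^2S_I(v)\qquad(b\ge0).
\end{equation}

Finally, $S_\cP(\mathbf v)$ and $g_\cP$ denote the step functions on $[0,T]$ that equal $S_I(\mathbf v)$ and $\|\Delta_Iu\|/\tau(h)$, respectively, on each $I\in\cP$.

\begin{lemma}\label{Lmom}
Let $p\ge p_*$ and $\|w\|_{[p]}<\infty$ a.s. Then $u(t)\in H_r$ a.s.\ for each $t$, and $\E\|g_\cP\|_p^p\lec\E\|w\|_{[p]}^P$ for every deterministic $\cP$.
\end{lemma}
\begin{proof}
It suffices to show
\[
\sum_{I\in\cP}h\bigl(Q_I/\tau(h)^2\bigr)^P\lec\|w\|_{[p]}^P.
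\]
Indeed, the stochastic integrals then exist in $H_r$, and the Burkholder--Davis--Gundy (BDG) inequality applies.

If $b<0$, then $\sum_j\beta_j<\infty$. By \eqref{G}, \eqref{Q} and Jensen's inequality, $h(Q_I/h)^P\lec\sum_j\beta_j\int G_{j,I}w^P$, and we sum over $I$ using \eqref{G}. If $b\ge0$, we combine \eqref{Q}, \eqref{GS} and Lemma \ref{Ldet}(i) below.
\end{proof}

\subsection{Proof of Theorem \ref{T1} ($r<-\frac d2$)}

By localization, we may assume that $[\si]=(\E\int_0^Tw^P)^{1/p}$ is finite. Fix $t$, and suppose first that
\begin{equation}\label{lip}
|F(x)-F(y)|\lec(1+\|x\|+\|y\|)^{p-1}\|x-y\| .
\end{equation}
If $\si$ is replaced by $\si'$, then both $V_F^\cP(t)$ and the proposed limit change in $L^1(\Omega)$ by $\lec(1+[\si]+[\si'])^{p-1}[\si-\si']$. This follows from H\"older's inequality, the linearity of $u$ in $\si$, Lemma \ref{Lmom}, and the moment bound for $\varsigma\xi$. By density, we may thus take $\si=\sum_l\one_{(s_l,s_{l+1}]}\varsigma_l$, a finite sum in which each $\varsigma_l$ is a bounded $\mathcal F_{s_l}$-measurable random field on $D$.

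Let $X(t)=\sum_k\phi_k\int_0^t\int_D\phi_k\si\,\dd W$. We have $\int(e_{k,I}-\one_I)^2\le2h(1\wedge\la_k^\ga h)$ and $\sum_k\la_k^r<\infty$. So BDG gives $\E\|\Delta_Iu-\Delta_IX\|^p=o(h^{p/2})$, uniformly in $I$, and by \eqref{lip} we may replace $u$ by $X$.

If $I\subseteq[s_l,s_{l+1}]$, then given the past at the left endpoint of $I$, the vector $\Delta_IX/\sqrt h$ has the law of $\varsigma_l\xi$. The variables $h\bigl(F(\Delta_IX/\sqrt h)-\mu_{r,F}(\varsigma_l^2)\bigr)$ are therefore martingale differences, with variances $\lec h^2$. Their sum is $O(|\cP|^{1/2})$ in $L^2(\Omega)$. The boundedly many remaining intervals contribute $O(|\cP|)$ in $L^1(\Omega)$. This proves convergence at time $t$ under \eqref{lip}.

Condition \eqref{lip} holds for $\|\cdot\|^p$ and for all bounded Lipschitz functions. Countably many of the latter determine weak convergence on $H_r$. So every subsequence has a further subsequence along which, almost surely, the measures
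\[
\sum_{I\in\cP_n,\,I\subseteq[0,t]}h\,\delta_{\Delta_Iu/\sqrt h}
\]
converge weakly, and with their $p$th moments, to the mixture $\int_0^t\mathrm{Law}_\xi(\si(s,\cdot)\xi)\,\dd s$. By uniform integrability, the integrals of any continuous $F$ with $|F|\lec1+\|\cdot\|^p$ converge too.

For $F\ge0$ the processes are nondecreasing and the limit is continuous, so the convergence is uniform in $t$. For general $F$, write $F=F^+-F^-$.\qed

\subsection{Proof of Theorem \ref{T2} and Corollary \ref{C1} ($r\ge-\frac d2$)}

In this subsection and the next, $b\ge0$, so $(1-b)P\ge1$. We put $g=\sqrt{\kappa_rw}$ and
\[
\omega_j(s)=2^{-jd/(2\ga)}\sup\Bigl\{\int_D\si^2(s,y)\psi(y)^2\,\dd y:\ \psi\in\Pi_jL^2,\ \|\psi\|_{L^2}\le1\Bigr\}.
\]
The proof rests on two results from Section \ref{Slem}. Lemma \ref{Lbdd} proves the theorem for bounded $\si$. Lemma \ref{Lmax} is a maximal inequality over all partitions, valid when $\omega_j$ decays like $1/\log j$.

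\begin{proof}[Proof of Theorem \ref{T2}]
We have
\[
\sup_t|V_f^\cP(t)-V_f(t)|\le\|f(g_\cP)-f(g)\|_1+\sup_t\int_{(t-|\cP|)\vee0}^t|f(g)| .
\]
The map $v\mapsto f(|v|)$ is continuous from $L^p(0,T)$ to $L^1(0,T)$. So it suffices to prove $\|g_\cP-g\|_p\to0$ in the appropriate sense.

Split $\si$ into $\si\one_{|\si|\le N}$ and $\si\one_{|\si|>N}$. We mark the objects belonging to the first field by a superscript $N$, and those belonging to the second by a superscript $>N$. The triangle inequality gives
\begin{equation}\label{split}
\|g_\cP-g\|_p\le\|g_\cP^N-g^N\|_p+\|g_\cP^{>N}\|_p+\|g^{>N}\|_p .
\end{equation}
By Lemma \ref{Lbdd}, the first term tends to zero a.s.\ as $|\cP|\to0$, uniformly in $\cP$.

(i) After localization, $\E\|w^{>N}\|_{[p]}^P\to0$ as $N\to\infty$, by dominated convergence. By Lemma \ref{Lmom}, the last two terms of \eqref{split} are then small in $L^p(\Omega)$ for large $N$, uniformly over deterministic $\cP$.

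(ii) On $[0,T]$, let $\hat w_N=N^{-1}+\int_{\{|\si|>N\}}\si^2\ell(|\si|)\,\dd y$. Put $R=2^{jd/(8\ga)}$, and let $\psi\in\Pi_jL^2$ have norm at most $1$. Then $\|\psi\|_{L^\infty}^2\lec R^4$ by \eqref{block}. Separating $|\si|\le R$ from $|\si|>R$ gives
\[
\int_{\{|\si|>N\}}\si^2\psi^2\lec R^2\one_{R>N}+\frac{R^4\hat w_N}{\ell(R)} .
\]
Since $\ell(R)\gtrsim\log(j+2)$, we obtain, uniformly in $N\ge1$,
\[
\omega_j^{>N}\lec\frac1{NR}+\frac{\hat w_N}{\ell(R)}\lec\frac{\hat w_N}{\log(j+2)} .
\]
In the same way, $\omega_j\lec(1+\tilde w)/\log(j+2)$.

Assume $\E\|\tilde w\|_{[p]}^P<\infty$, as we may by localization. Lemma \ref{Lmax} shows that $u$ is continuous, that $\sup_\cP\|g_\cP\|_p^p$ is integrable, and that
\[
\E\sup_\cP\|g_\cP^{>N}\|_p^p\lec\E\|\hat w_N\|_{[p]}^P\to0\qquad(N\to\infty).
\]
By continuity, these suprema can be taken over countably many partitions. Now \eqref{split} shows that $\sup_{|\cP|\le\delta}\|g_\cP-g\|_p\to0$ in probability as $\delta\to0$. This quantity is monotone in $\delta$, so it converges almost surely. The $L^1(\Omega)$ statement follows by dominated convergence.
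\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
For the limits in (i), take $f(x)=x^{p_*}$, and note that $\tau(h)^{p_*}=h$ if $b>0$. The supremum over partitions of mesh at most $1$ is finite by Lemma \ref{Lmax} and localization. Any other partition has at most $T$ intervals longer than $1$, and $u$ is bounded, so the full supremum is finite too.

The bound in (ii) is Lemma \ref{Lmod}. Under the hypothesis of (ii), $\tilde w$ is essentially bounded, so $g_\cP\to g$ in $L^p$. A modulus $o(\tau)$ would force $g=0$.
\end{proof}

\subsection{Lemmas for Theorem \ref{T2}}\label{Slem}

The first lemma is deterministic, and it is the source of the norm $\|\cdot\|_{[p]}$.

\begin{lemma}\label{Ldet}
Uniformly in $\cP$:
\begin{enumerate}
\item[(i)] $\|S_\cP(v)\|_P\lec\|v\|_{[p]}$ for $v\ge0$ supported in $[0,T]$;
\item[(ii)] $\|S_\cP(\mathbf v)\|_P\lec\sum_j\|v_j\|_P$ for every sequence $\mathbf v$ of nonnegative functions.
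\end{enumerate}
\end{lemma}
\begin{proof}
We start with (ii). Fix $j$, and let $x$ be an endpoint of $I$. If $m\ge j$, then $c_j(m)A_jv_j(x)\lec A_jv_j$ throughout $I$. If $m<j$, then $h\ge2^{-j}$ and $hc_j(m)^P\le2^{-j}$. In both cases
\[
h\bigl(c_j(m)A_jv_j(x)\bigr)^P\lec\int_I(A_jv_j)^P .
\]
Sum over $I$, and then use Minkowski's inequality in $j$.

For (i), we first note that
\begin{equation}\label{HL}
\|Mv\|_{L^P(0,T)}\lec\|v\|_{[p]} .
\end{equation}
For $P>1$ this is the maximal theorem. If $P=1$, then $b=0$, and \eqref{HL} follows from $(Mv)^*(x)\lec x^{-1}\int_0^xv^*$; see \cite[Chapter 3]{BS}.

The terms $j\le m$ of $S_I(v)$ sum to $\lec Mv$ throughout $I$, so \eqref{HL} controls them. Let $R_I(v)$ be the sum of the terms $j>m$, and $R_\cP(v)$ the corresponding step function. For $j>m$, $q\ge1$ and an endpoint $x$ of $I$, averaging over the points of $I$ within distance $2^{-j}$ of $x$ gives
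\begin{equation}\label{avg}
A_jv(x)\lec\Bigl(2^j\int_I(Mv)^q\Bigr)^{1/q}.
\end{equation}
If $(1-b)P>1$, take $q=P$ and sum a geometric series. This gives $hR_I(v)^P\lec\int_I(Mv)^P$, and \eqref{HL} finishes the proof.

Now let $(1-b)P=1$. It suffices to show, for measurable $E\subseteq[0,T]$ of positive measure, that
\begin{equation}\label{ind}
\|R_\cP(\one_E)\|_P\lec|E|\,\Theta(|E|).
\end{equation}
Indeed, $|E|\Theta(|E|)\le\int_0^{|E|}\Theta$. So writing $v=\int_0^\infty\one_{\{v>x\}}\dd x$ and using Minkowski's inequality yields $\|R_\cP(v)\|_P\lec\int\Theta v^*$.

\emph{The case $b>0$.} Fix $q\in(1,P)$ and put $z_I=\int_I(M\one_E)^q$. We have $h^{1/P}c_j(m)\le2^{-j/P}$ for $j>m$, and $A_j\one_E\lec1$. By \eqref{avg},
\[
h^{1/P}R_I(\one_E)\lec\sum_{j\in\mathbb Z}2^{-j/P}\bigl(1\wedge(2^jz_I)^{1/q}\bigr)\lec z_I^{1/P}.
\]
The maximal theorem gives $\sum_Iz_I\lec|E|$. As $|E|^{1/P}=|E|\Theta(|E|)$, this proves \eqref{ind}.

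\emph{The case $b=0$.} Here $P=1$ and
\[
hR_I(\one_E)\le\frac1{m+1}\sum_{j>m}2^{-j}\bigl(A_j\one_E(s)+A_j\one_E(t)\bigr).
\]
Let $n\ge0$ be the least integer with $2^{-n}\le|E|$, so that $n\lec\Theta(|E|)$. We split the sum into three ranges.
\begin{itemize}
\item For $m<j\le2m$, use $2^{-j}A_j\le2^{-m}A_m$. These terms contribute $\lec\int_IM\one_E$. By \eqref{HL}, the sum over $I$ is $\lec|E|\Theta(|E|)$.
\item For $2m<j\le2n$, fix $j$ and sum over $I$. The intervals involved have length at least $2^{-j}$, so their left endpoints are $2^{-j}$-separated, and so are their right endpoints. Each $j$ therefore contributes $\lec|E|$, and the total is $\lec n|E|$.
\item For $j>2(m\vee n)$, use $A_j\one_E\lec1$. These terms contribute $\lec2^{-m-n}\lec h|E|$, and the sum over $I$ is $\lec|E|$.
\end{itemize}
This proves \eqref{ind}.
\end{proof}

Next, we view $W$ as a cylindrical Wiener process on $L^2(D)$. The following lemma says that a stochastic integral concentrates when the operator norm of its integrand is much smaller than the Hilbert--Schmidt norm. Part (ii) uses the good-$\la$ method of \cite{Bur}.

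\begin{lemma}\label{Lmart}
Let $Z_t=\int_0^t\Psi\,\dd W$ take values in a Hilbert space. Put
\[
Z^*=\sup_t\|Z_t\|,\qquad q_t=\int_0^t\|\Psi\|_{\mathrm{HS}}^2,\qquad o=\int_0^\infty\|\Psi\|_{\mathrm{op}}^2,
\]
and assume $q_\infty<\infty$ a.s. Let $L>0$.
\begin{enumerate}
\item[(i)] For constants $a>0$ and $0<\eps\le1$,
\[
\Pp\Bigl(q_\infty\le a,\ o\le a/L,\ \sup_t\bigl|\|Z_t\|^2-q_t\bigr|>9\eps a\Bigr)\le2\ee^{-\eps^2L}.
\]
\item[(ii)] If $V$ is a random variable with $q_\infty\le V$ and $o\le V/L$, then
\[
\E\bigl[(Z^*)^p\,\one_{\{(Z^*)^2>160V\}}\bigr]\le C_p\,\ee^{-L}\,\E V^{p/2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By It\^o's formula, $Y=\|Z\|^2-q$ is a continuous local martingale with $\langle Y\rangle_\infty\le4(Z^*)^2o$. By the exponential supermartingale inequality, outside an event of probability $2\ee^{-\la y}$ we have $|Y_t|\le\frac\la2\langle Y\rangle_t+y$ for all $t$. Take $\la=\eps L/(4a)$ and $y=4\eps a$. If $o\le a/L$, we get
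\[
\sup_t|Y_t|\le\tfrac\eps2(Z^*)^2+4\eps a.
\]
If also $q_\infty\le a$, this implies first $(Z^*)^2\le10a$ and then $\sup_t|Y_t|\le9\eps a$. This proves (i).

For (ii), restart $Z$ at the first time its norm exceeds $x$. Apply (i), conditionally on the past at that time, with $\eps=1$ and $a=x^2/10$. We obtain
\[
\Pp(Z^*>2x,\ V\le x^2/10)\le2\ee^{-L}\,\Pp(Z^*>x).
\]
If $2^k<Z^*\le2^{k+1}$ and $(Z^*)^2>160V$, the event on the left occurs with $x=2^{k-1}$. So the expectation in (ii) is at most
\[
2\ee^{-L}\sum_{k\in\mathbb Z}2^{(k+1)p}\,\Pp(Z^*>2^{k-1})\le C_p'\ee^{-L}\,\E(Z^*)^p.
\]
The BDG inequality concludes the proof.
\end{proof}

We now bound all increments of $u$ by countably many martingale oscillations. Let $u_j=\Pi_ju$, and let
\[
X_j(t)=\int_0^t\Pi_j\si\,\dd W,\qquad X_{\le j}=\sum_{i\le j}X_i,
\]
both equal to zero for $t\le0$. Here $\si(s)$ acts by multiplication. As an operator from $L^2(D)$ to $H_r$, the integrand satisfies, by \eqref{block} and duality,
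\begin{equation}\label{norms}
\|\Pi_j\si\|_{\mathrm{HS}}^2\lec\beta_jw,\qquad\|\Pi_j\si\|_{\mathrm{op}}^2\lec\beta_j\omega_j .
\end{equation}
The ranges of the $\Pi_j$ are orthogonal. So for $X_{\le j}$, both bounds hold with the right-hand sides summed over $i\le j$. Given $b\ge0$ and $\delta>0$, we have
\begin{equation}\label{sums}
\sum_{i\le j}\frac{\beta_i}{\log(i+2)}\lec\frac{\theta_j}{\log(j+2)},\qquad\sum_{i\le j}\beta_i2^{-\delta i}\lec\frac{\theta_j}{j+1}.
\end{equation}

Let $\mathcal D_j$ be the set of dyadic intervals $J=[x_J,x_J+2^{-j})$, and write $O_J(X)=\sup_{x\in J}\|X(x)-X(x_J)\|$. Define random step functions by
\begin{equation}\label{vj}
v_j=2^j\Bigl(\frac{O_J(X_j)^2}{\beta_j}+\frac{O_J(X_{\le j})^2}{\theta_j}\Bigr)\quad\text{on }J\in\mathcal D_j,\qquad\mathbf v=(v_j)_{j\ge0}.
\end{equation}

\begin{lemma}\label{Lpath}
Almost surely, simultaneously for all $j$, $x\in[0,T]$ and $I$,
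\[
\|u_j(x)\|^2\lec\beta_j2^{-j}A_jv_j(x),\qquad\|\Delta_Iu\|^2\lec\tau(h)^2S_I(\mathbf v).
\]
\end{lemma}
\begin{proof}
Let $\Lambda=(-\Delta)^\ga$. Integration by parts in the finite-dimensional range of $\Pi_j$ gives
\[
u_j(x)=\int_{-\infty}^x\Lambda\ee^{-(x-z)\Lambda}\bigl(X_j(x)-X_j(z)\bigr)\,\dd z .
\]
On this range, $\|\Lambda\ee^{-z\Lambda}\|_{\mathrm{op}}\le2\nu_j\ee^{-\nu_jz}$. Also, $\|X_j(x)-X_j(z)\|\le2\sum O_J(X_j)$, where the sum runs over the $J\in\mathcal D_j$ that meet $[z,x]$. Hence
\[
\|u_j(x)\|\lec\sum_{J\in\mathcal D_j}\ee^{-\nu_j\operatorname{dist}(x,J)}O_J(X_j).
\]
The weights have bounded sum, and $O_J(X_j)^2\le\beta_j\int_Jv_j$. So the Cauchy--Schwarz inequality gives the first claim.

For $j\le m$ we use $\Delta_Iu_j=\Delta_IX_j-\int_I\Lambda u_j$. By orthogonality,
\[
\|\Delta_Iu\|^2\lec\|\Delta_IX_{\le m}\|^2+\sum_{j\le m}4^{j-m}\sup_I\|u_j\|^2+\sum_{j>m}\bigl(\|u_j(s)\|^2+\|u_j(t)\|^2\bigr).
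\]
The interval $I$ meets at most two elements of $\mathcal D_m$, so the first term is $\lec2^{-m}\theta_mA_mv_m(s)$. Insert the first claim in the two sums, and use $\beta_j\le\theta_m$ for $j\le m$. The result is $\lec2^{-m}\theta_mS_I(\mathbf v)$.
\end{proof}

\begin{lemma}[Maximal inequality]\label{Lmax}
Let $\hat w$ be a measurable process on $[0,T]$ with $\E\|\hat w\|_{[p]}^P<\infty$. Suppose that $w\le\hat w$ and $\omega_j\lec\hat w/\log(j+2)$ for all $j$. Then $u$ is a.s.\ continuous in $H_r$, and
\[
\E\sup_\cP\|g_\cP\|_p^p\lec\E\|\hat w\|_{[p]}^P .
\]
\end{lemma}
\begin{proof}
Extend $\hat w$ by zero. On each $J\in\mathcal D_j$, apply Lemma \ref{Lmart}(ii) to $X_j$ and to $X_{\le j}$, with $L=p\log(j+2)$. By \eqref{norms} and \eqref{sums}, we may take $V=C\beta_j\int_J\hat w$ and $V=C\theta_j\int_J\hat w$, respectively.

Let $\bar w_j$ be the step function of the averages of $\hat w$ over $\mathcal D_j$. We obtain $v_j\le C'\bar w_j+\rho_j$, where the step functions $\rho_j\ge0$ satisfy
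\[
\E\|\rho_j\|_P^P\lec(j+2)^{-2P}\,\E\|\bar w_j\|_P^P\le(j+2)^{-2P}\,\E\|\hat w\|_P^P .
\]
By Minkowski's inequality, $\rho=\sum_j\|\rho_j\|_P$ satisfies $\E\rho^P\lec\E\|\hat w\|_P^P$.

Since $A_j\bar w_j\asymp A_j\hat w$, Lemma \ref{Lpath} gives $g_\cP^2\lec S_\cP(\hat w)+S_\cP((\rho_j)_j)$. By Lemma \ref{Ldet}, almost surely and for every $\cP$,
\[
\|g_\cP\|_p^2\lec\|\hat w\|_{[p]}+\rho .
\]
This proves the inequality.

For continuity, Lemma \ref{Lpath} and H\"older's inequality give
\[
\sup_x\|u_j(x)\|^2\lec\beta_j\int_0^{2^{-j}}\hat w^*+2^{j(b-1+1/P)}\|\rho_j\|_P .
\]
We have $b-1+1/P\le0$ and $\sum_j\beta_j\one_{s\le2^{-j}}\lec\Theta(s)$. So the right-hand side is summable in $j$, and the orthogonal series $\sum_ju_j$ converges uniformly.
\end{proof}

\begin{lemma}\label{Lmod}
If $\operatorname{ess\,sup}_s\|\si(s,\cdot)\|_{L^q}<\infty$ a.s.\ for some $q>2$, then $\sup_{|I|\le1}\|\Delta_Iu\|/\tau(h)<\infty$ a.s.
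\end{lemma}
\begin{proof}
We may take $q$ finite. Multiplying $\si(s,\cdot)$ by the indicator of $\{\|\si(s,\cdot)\|_{L^q}\le N\}$, we may also assume that this norm is at most $N$. Then $w\lec1$.

For $\|\psi\|_{L^2}\le1$, H\"older's inequality gives $\int\si^2\psi^2\le N^2\|\psi\|_{L^\infty}^{4/q}$. By \eqref{block}, $\omega_j\lec2^{-\delta j}$ with $\delta=\frac d{2\ga}(1-\frac2q)>0$.

Apply Lemma \ref{Lmart}(i) with $\eps=1$ and $L=j+1$, and with $a=C\beta_j2^{-j}$ for $X_j$ and $a=C\theta_j2^{-j}$ for $X_{\le j}$. This is allowed by \eqref{norms} and \eqref{sums}. It shows that on each $J\in\mathcal D_j$ we have $\Pp(v_j>20C)\le4\ee^{-j-1}$.

Only $O(2^j)$ of these intervals meet $[0,T]$, and $\ee>2$. By the Borel--Cantelli lemma, $\sup_j\|v_j\|_\infty<\infty$ a.s. Since $\sum_jc_j(m)\lec1$, Lemma \ref{Lpath} completes the proof.
\end{proof}

\begin{lemma}\label{Lbdd}
If $\si$ is bounded, then almost surely, for almost every $x\in(0,T)$,
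\begin{equation}\label{deriv}
\lim_{\delta\to0}\ \sup_{I\ni x,\ |I|\le\delta}\Bigl|\frac{\|\Delta_Iu\|}{\tau(h)}-g(x)\Bigr|=0 .
\end{equation}
Consequently, $\sup_{|\cP|\le\delta}\|g_\cP-g\|_p\to0$ a.s.\ as $\delta\to0$.
\end{lemma}
\begin{proof}
The consequence follows from \eqref{deriv}, Lemma \ref{Lmod} and dominated convergence. We prove \eqref{deriv} in three steps.

\emph{Step 1: the limit of $Q_I$.} Fix a sample point. The map $z\mapsto\si^2(z,\cdot)\in L^1(D)$ is Bochner integrable, so almost every $x$ is a Lebesgue point of it. For such an $x$, let
\[
\eta(z)=\|\si^2(z,\cdot)-\si^2(x,\cdot)\|_{L^1},\qquad z\in\R.
\]
This function is bounded, and $A_j\eta(x)\to0$ as $j\to\infty$.

We have $\int_\R e_{k,I}^2=\la_k^{-\ga}(1-\ee^{-\la_k^\ga h})$. So, with $H_h$ as in Lemma \ref{A2}, the bounds \eqref{block}, \eqref{G} and \eqref{GS} give
\[
\Bigl|Q_I-\int_DH_h(y)\si^2(x,y)\,\dd y\Bigr|\lec\tau(h)^2S_I(\eta).
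\]
Let $x\in I$. At both endpoints of $I$, we have $A_j\eta\lec A_j\eta(x)$ for $j\le m$, and $A_j\eta\lec1\wedge2^{j-m}A_m\eta(x)$ for $j>m$. Since $c_j(m)\le2^{-(1-b)|j-m|}$, dominated convergence in the variable $j-m$ shows that $S_I(\eta)\to0$ as $h\to0$, uniformly in $I\ni x$. By Lemma \ref{A2}, $Q_I/\tau(h)^2\to\kappa_rw(x)$, with the same uniformity.

\emph{Step 2: concentration on a grid.} For the stochastic integral that defines $\Delta_Iu$, we have $q_\infty=Q_I\lec\tau(h)^2$. By \eqref{G} and \eqref{sums},
\[
o\lec\int_\R\sup_k\la_k^re_{k,I}^2\lec\sum_j\beta_j2^{-jd/(2\ga)}(h\wedge2^{-j})\lec\frac{\tau(h)^2}{m+1}.
\]
Lemma \ref{Lmart}(i) then gives, for $0<\eps\le1$,
\begin{equation}\label{conc}
\Pp\bigl(\bigl|\|\Delta_Iu\|^2-Q_I\bigr|>C\eps\,\tau(h)^2\bigr)\le2\ee^{-\eps^2(m+1)} .
\end{equation}
For an integer $n\ge4$, let $\mathcal G_{l,n}(x)$ be the set of intervals in $[0,T]$ that contain $x$, have endpoints in $n^{-1}2^{-l}\mathbb Z$, and have length in $(2^{-l-1},2^{1-l}]$. It has $O(n^2)$ elements. By \eqref{conc}, the Borel--Cantelli lemma and Fubini's theorem, almost surely, for almost every $x$ and all $n$,
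\[
\max_{I\in\mathcal G_{l,n}(x)}\frac{\bigl|\|\Delta_Iu\|^2-Q_I\bigr|}{\tau(|I|)^2}\to0\qquad(l\to\infty).
\]
Together with Step 1, this proves \eqref{deriv} along the grid intervals.

\emph{Step 3: arbitrary intervals.} Every sufficiently short $I\ni x$ lies in some $I'\in\mathcal G_{m,n}(x)$ whose endpoints are within $2^{-m}/n$ of those of $I$. Then $1\le\tau(|I'|)/\tau(h)\le(1+4/n)^{1/2}$. By Lemma \ref{Lmod}, there is an a.s.\ finite $K$ with
\[
\|\Delta_Iu-\Delta_{I'}u\|\le K\tau(2^{-m}/n).
\]
Moreover, $\limsup_{h\to0}\tau(2^{-m}/n)/\tau(h)\lec n^{-(1-b)/2}$. Letting $h\to0$ and then $n\to\infty$ proves \eqref{deriv}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

\begin{proof}[Proof of (i)]
Take $\si^2(s,y)=v^*(T-s)/|D|$. If $v\notin L^P$, the limit for the $p$th power is a positive multiple of $\int v^P=\infty$.

Otherwise, $b\ge0$ and $\int\Theta v^*=\infty$. The $a_k(T)$ are independent centered Gaussian variables, and
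\[
\sum_k\la_k^r\,\E a_k(T)^2=\frac1{|D|}\int_0^T\sum_k\la_k^r\ee^{-2\la_k^\ga s}\,v^*(s)\,\dd s .
\]
By Weyl's law (Lemma \ref{A1}), the inner sum is at least $\ee^{-2}\sum_{\la_k^\ga\le1/s}\la_k^r\gtrsim\Theta(s)$ for small $s$. So the right-hand side is infinite. A series of squares of independent centered Gaussian variables with infinite total variance diverges a.s. Hence $u(T)\notin H_r$ a.s.
\end{proof}

\begin{proof}[Proof of (ii)]
We concentrate $\si$ on a small ball. The noise then acts like a single Brownian motion over many time scales, and large increments occur as in the law of the iterated logarithm.

\emph{Step 1: a spectral lower bound.} Fix $y_0\in D$. For small $\eps$, let $B\subseteq D$ be the ball of radius $\eps$ around $y_0$, and put
\[
\psi_k=\frac1{|B|}\int_B\phi_k,\qquad E(\la)=\sum_{\la_k\le\la}\psi_k^2,\qquad\Sigma(h)=\sum_{\la_k^\ga\le1/h}\la_k^r\psi_k^2 .
\]
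We claim that, with constants and $h_0>0$ independent of $\eps$,
\begin{equation}\label{Sigma}
\Sigma(h)\gtrsim\Theta(h)\qquad\text{for }\eps^{2\ga}\le h\le h_0 .
\end{equation}

By Jensen's inequality and Lemma \ref{A1}, $E(\la)\lec\la^{d/2}$. Fix a smooth $\chi$ that equals $1$ on the unit ball and is supported in the ball of radius $2$. For $K\ge1$ and $\la\le\eps^{-2}$, put $\varrho=K\la^{-1/2}\ge\eps$ and $\chi_\varrho=\chi((\cdot-y_0)/\varrho)$. For $\la\ge\la_0(K)$, this function lies in $C_c^\infty(D)$. It equals $1$ on $B$, so
\begin{align*}
1=\sum_k\psi_k\langle\chi_\varrho,\phi_k\rangle_{L^2}
&\le E(\la)^{1/2}\|\chi_\varrho\|_{L^2}+\Bigl(\sum_{\la_k>\la}\la_k^{-2d}\psi_k^2\Bigr)^{1/2}\|\Delta^d\chi_\varrho\|_{L^2}\\
&\le CE(\la)^{1/2}\varrho^{d/2}+CK^{-3d/2}.
\end{align*}
Choosing $K$ large gives $E(\la)\gtrsim\la^{d/2}$ for $\la_0\le\la\le\eps^{-2}$.

Together with the upper bound, this yields a constant $K'$ such that $E(\la)-E(\la/K')\gtrsim\la^{d/2}$ in the same range. The eigenvalues in $(\la/K',\la]$ therefore contribute $\gtrsim\la^{r+d/2}$ to $\sum\la_k^r\psi_k^2$. If $b>0$, use this with $\la=h^{-1/\ga}$. If $b=0$, add up $\gtrsim\log(1/h)$ disjoint ranges of this kind. This proves \eqref{Sigma}.

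\emph{Step 2: most times start a large increment.} Suppose that $\si$ is deterministic, and that $\si=a|B|^{-1/2}\one_B$ during the time interval $(x,x+h]$, with $h$ as in \eqref{Sigma}. Put
\[
Y(x,h)=\Sigma(h)^{-1/2}\sum_{\la_k^\ga\le1/h}\la_k^r\psi_k\bigl(a_k(x+h)-a_k(x)\bigr).
\]
By the Cauchy--Schwarz inequality, $|Y(x,h)|\le\|u(x+h)-u(x)\|$.

The variable $Y(x,h)$ is the sum of an $\mathcal F_{x+h/2}$-measurable variable and a centered Gaussian variable independent of $\mathcal F_{x+h/2}$. By Jensen's inequality on $B$ and \eqref{Sigma}, the variance of the latter is at least
\[
\frac{a^2}{\Sigma(h)}\int_0^{h/2}\Bigl(\sum_{\la_k^\ga\le1/h}\la_k^r\psi_k^2\ee^{-\la_k^\ga z}\Bigr)^2\dd z\ge\frac{a^2h\,\Sigma(h)}{2\ee}\ge c^2a^2\tau(h)^2
\]
for a constant $c>0$.

Let $n$ be the largest integer with $4^{-n}\ge\eps^{2\ga}$, and suppose that $\si$ has the above form on $(x,x+2^{-n-1}]$. Call $x$ \emph{good} if
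\begin{equation}\label{good}
|Y(x,2^{-m})|\ge ca\,\tau(2^{-m})\sqrt{\log n}\qquad\text{for some }m\in\{n+1,\dots,2n\}.
\end{equation}
Examine these scales in the order $m=2n,2n-1,\dots,n+1$. The variables examined before step $m$ are $\mathcal F_{x+2^{-m-1}}$-measurable. Shifting a centered Gaussian variable can only increase the tail of its absolute value. So each step succeeds with conditional probability at least $\Pp(|\mathcal N(0,1)|\ge\sqrt{\log n})\ge n^{-2/3}$, for large $n$. Hence
\[
\Pp(x\text{ is not good})\le(1-n^{-2/3})^n\le\exp(-n^{1/3}).
\]

\emph{Step 3: the construction.} For each $l$ with $2^{1-l}\le T\wedge1$, choose a large number $z_l$. Let $B^l$ be the ball around $y_0$ of volume $z_l^{-2}$, let $n_l$ be the associated integer, and put $\alpha_l=\varphi(z_l)^{-1/2}\le1$. We have $\log n_l\asymp\log\log z_l$. By the assumption on $\varphi$, we can therefore choose $z_l$ so that Step 2 applies, $n_l\ge l$, and $\alpha_l^2\log n_l\ge2^{l^2}$. Define
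\[
\si(s,y)=\alpha_lz_l\one_{B^l}(y)\quad\text{for }2^{-l}<s\le2^{1-l},
\]
and $\si=0$ at all other times. Then $\int_D\si^2\varphi(|\si|)\,\dd y=\alpha_l^2\varphi(\alpha_lz_l)\le1$.

Consider the points of $4^{-n_l}\mathbb Z$ in $[2^{-l},\frac32\,2^{-l})$. By Markov's inequality, at least half of them are good, except with probability $2\exp(-n_l^{1/3})$. By the Borel--Cantelli lemma, this is almost surely the case for all large $l$.

Going from left to right, take the first good point $x$ not yet covered, and select an interval $[x,x+2^{-m})$ for which the inequality in \eqref{good} holds. Repeat until all good points are covered. The selected intervals are disjoint, and they contain the grid cell to the right of every good point. Their total length is thus at least $2^{-l-2}$. Complete them to a partition $\cP_l$ of mesh at most $2^{-n_l}$. For $f(x)=x^p$,
\[
V_f^{\cP_l}(T)\ge2^{-l-2}\bigl(c^2\alpha_l^2\log n_l\bigr)^{p/2}\ge c^p\,2^{pl^2/2-l-2}\to\infty .\qedhere
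\]
\end{proof}

\begin{proof}[Proof of (iii)]
We have $\|\Delta_Iu\|^2\ge\la_1^r(\Delta_Ia_1)^2$, and $a_1$ is a Brownian motion plus a continuously differentiable process. Almost surely, the supremum of the sums of squared Brownian increments over all partitions of $[0,\delta]$ is infinite, for every $\delta>0$. This is a theorem of L\'evy; see \cite{Tay}.
\end{proof}

\subsection{Comparison of the regimes}

\begin{remark}
For $\si\equiv1$, the ratio of $Q_I$ to the integrated squared operator norm $o$ measures how many directions of $H_r$ an increment effectively occupies. For $r<-\frac d2$ this ratio stays bounded. Individual increments then remain random, and a partition that looks at the path can exploit this. For $r\ge-\frac d2$ the ratio is at least of order $\log(1/h)$, as in Step 2 of Lemma \ref{Lbdd}. The proof of Lemma \ref{Lmax} shows that order $\log\log(1/h)$ is already enough to control all partitions at once. This is the gain supplied by the condition $\si^2\in L\log\log L$, and Theorem \ref{T3}(ii) shows that no smaller weight supplies enough.
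\end{remark}

\appendix
\section{Appendix}

The first lemma is classical. We recall its proof to make clear that it needs no regularity of $\partial D$.

\begin{lemma}\label{A1}
Let $U(\la,y)=\sum_{\la_k\le\la}\phi_k(y)^2$ and $c_d=(4\pi)^{-d/2}/\Gamma(1+\frac d2)$. Then $U(\la,y)\lec\la^{d/2}$, uniformly in $\la>0$ and $y\in D$. For each $y\in D$, we have $U(\la,y)\sim c_d\la^{d/2}$ as $\la\to\infty$. Moreover, $\#\{k:\la_k\le\la\}\sim c_d|D|\la^{d/2}$.
\end{lemma}
\begin{proof}
Dirichlet heat kernels increase with the domain; see \cite[Chapter 2]{Dav}. Hence the kernel of $D$ satisfies $p^D_t(y,y)\le(4\pi t)^{-d/2}$. As $|D|<\infty$, the semigroup is of trace class, the spectrum is discrete, and $p_t^D(y,y)=\sum_k\ee^{-\la_kt}\phi_k(y)^2$. Taking $t=1/\la$ gives the upper bound.

Comparison with a cube in $D$ centered at $y$, whose kernel is explicit, shows that $(4\pi t)^{d/2}p_t^D(y,y)\to1$ as $t\to0$. Karamata's Tauberian theorem \cite[Section 1.7]{BGT} gives the asymptotics of $U$. Integrating over $D$, with dominated convergence, gives the last claim.
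\end{proof}

For bounded $D$, the pointwise limit in the next lemma is computed in the Appendix of \cite{CD}.

\begin{lemma}\label{A2}
Let $0\le b<1$ and $H_h(y)=\sum_k\la_k^{r-\ga}(1-\ee^{-\la_k^\ga h})\phi_k(y)^2$. Then $H_h(y)\lec\tau(h)^2$, uniformly in $y\in D$ and $h\le1$. For each $y$, we have $H_h(y)/\tau(h)^2\to\kappa_r$ as $h\to0$.
\end{lemma}
\begin{proof}
By \eqref{block}, the indices in $B_j$ contribute $\lec\beta_j(h\wedge2^{-j})$. Summing over $j$ gives the bound.

Let $b>0$. The same estimate shows that the indices with $\la_k^\ga h\notin[1/R,R]$ contribute $\lec(R^{-b}+R^{b-1})\tau(h)^2$. By Lemma \ref{A1}, the functions $z\mapsto h^{d/(2\ga)}U(h^{-1/\ga}z,y)$ converge to $c_dz^{d/2}$. Letting $h\to0$ and then $R\to\infty$, we find
\[
\frac{H_h(y)}{\tau(h)^2}\to\frac{c_dd}2\int_0^\infty z^{r-\ga+d/2-1}(1-\ee^{-z^\ga})\,\dd z=\frac{c_dd}{2\ga}\cdot\frac{\Gamma(b)}{1-b}=\kappa_r .
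\]

Let $b=0$. Then \eqref{block} gives
\[
H_h(y)=h\sum_{\la_k^\ga\le1/h}\la_k^{-d/2}\phi_k(y)^2+O(h).
\]
By partial summation and Lemma \ref{A1}, the sum is asymptotic to $\frac{c_dd}{2\ga}\log(1/h)=\kappa_r\log(1/h)$.
\end{proof}

\end{document}
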